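\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathfrak M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\va}{\varepsilon}

\begin{document}

\title{Waring--Goldbach problem in the shortest intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\ge2$ and $s>k(k+1)/2$. Let $r(n)$ be the least $r$ such that
$$n=p_1^k+\cdots+p_s^k$$
with primes lying within $r$ of $x=(n/s)^{1/k}$. We prove an asymptotic formula for $r(n)$ that holds for almost all $n$ satisfying the congruence conditions. It gives the optimal exponent, $r(n)\ll x^{1/2}$, and for large $s$ an explicit optimal constant. The formula persists below this threshold, as a local--global principle for radii $x^\theta$ with $\theta>1/3$. We also find the order of magnitude of the number of $n$ with $r(n)\le Y$, for every $Y$ between $\log x$ and $x$.
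\end{abstract}

\section{Introduction}

For a positive integer $k$ and a prime $p$ with $p^\tau\|k$, let $\gamma=\tau+2$ if $p=2$ and $\tau>0$, and $\gamma=\tau+1$ otherwise. Then
$$R_k=\prod_{(p-1)\mid k}p^\gamma$$
is the largest modulus to which every reduced residue has $k$-th power $1$. Hua \cite{Hua} proved that, when $s$ is large in terms of $k$, every large $n\equiv s\pmod{R_k}$ is a sum of $s$ $k$-th powers of primes.

It is natural to ask how close together these primes can be. Let $k\ge2$ and $x=x(n)=(n/s)^{1/k}$. Let $r(n)$ be the least $r$ for which
\begin{equation}\label{eq}
n=p_1^k+\cdots+p_s^k,\qquad |p_i-x|\le r\quad(1\le i\le s)
\end{equation}
is soluble, with $r(n)=\infty$ if there is none. For suitable $s$, the bound $r(n)\le x^\theta$ was obtained for all large $n\equiv s\pmod{R_k}$ by Wei and Wooley \cite{WW} when $\theta>5/6$, by Huang \cite{Huang} when $\theta>19/24$, by Kumchev and Liu \cite{KL} when $\theta>31/40$, and by Matom\"aki and Shao \cite{MS} when $\theta>2/3$. The exponential sum estimate behind the last result is now known for $\theta>3/5$ \cite{MPPTW}. With the transference principle, Salmensuu \cite{Sal} and Wang \cite{Wang} reached $\theta>0.55$ for $s>k(k+1)$, and $\theta>0.525$ if $s$ also exceeds an absolute constant. Wang further showed that $s>k(k+1)/2$ and $\theta>0.55$ suffice for almost all $n$.

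An observation of Wright \cite{Wright} shows that no exponent below $1/2$ is possible, even with integer variables, and Daemen \cite{Dae} attained $1/2$ in that setting. We attain it for primes and almost all $n$, by determining $r(n)$ asymptotically.

Call a pair of integers $(m,n)$ \emph{admissible} if, for every $q$, the congruences
\begin{equation}\label{cong}
z_1+\cdots+z_s\equiv m,\qquad z_1^k+\cdots+z_s^k\equiv n\pmod q
\end{equation}
have a common solution in reduced residues. Call $n$ \emph{admissible} if this is true of the second congruence alone. When $s>k(k+1)/2$, the latter means that $n\equiv s\pmod{R_k}$, together with $9\nmid n$ if $(k,s)=(3,7)$; see \cite[Section 5]{Wang}. For admissible $n$, let $m(n)$ be the largest $m\le sx$ such that $(m,n)$ is admissible. We shall see that $m(n)$ exists and that $sx-m(n)\ll1$. Put $s'=2\lfloor s/2\rfloor$ and
\begin{equation}\label{rho}
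\rho(m,n)=\left(\frac{2x(sx-m)}{(k-1)s'}\right)^{1/2},\qquad \rho(n)=\rho(m(n),n).
\end{equation}
Thus $\rho(n)\ll x^{1/2}$, and the definition of $\rho(n)$ involves only congruences and the size of $n$.

\begin{Theorem}\label{T1}
Suppose that $k\ge2$, $s>k(k+1)/2$ and $\delta>0$.
\begin{enumerate}
\item Every sufficiently large admissible $n$ satisfies $r(n)\ge(1-\delta)\rho(n)$.
\item Let $1/3<\theta\le1/2$ and $C>0$. Among the admissible $n\in(M,2M]$ with $\rho(n)\le Cx^\theta$, all but $o(M^{1-(1-2\theta)/k})$ satisfy
$$r(n)\le(1+\delta)\rho(n).$$
\end{enumerate}
In particular, $r(n)\sim\rho(n)$ for almost all admissible $n$.
\end{Theorem}

By part (1) and Theorem \ref{T3} below, the number of $n$ considered in part (2) is $\gg M^{1-(1-2\theta)/k}$. So for $1/3<\theta<1/2$ the theorem says that almost all of the sparse set of integers which escape Wright's obstruction are in fact represented by primes.

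\begin{Corollary}\label{C2}
Suppose that $k\ge2$ and $s>k(k+1)/2$.
\begin{enumerate}
\item There is $C=C(k,s)$ such that $r(n)\le Cx^{1/2}$ for almost all admissible $n$. For each fixed $c>0$, only $O(c^2M)$ integers $n\in(M,2M]$ have $r(n)\le cx^{1/2}$.
\item If $s$ is sufficiently large in terms of $k$, then for almost all $n\equiv s\pmod{R_k}$,
$$r(n)^2\sim\frac{2R_{k-1}}{(k-1)s'}\left\{\frac{sx-n}{R_{k-1}}\right\}x,$$
where $\{\cdot\}$ is the fractional part. The integers with $r(n)\le cx^{1/2}$ have relative density
$$\min\left(1,\frac{(k-1)s'c^2}{2R_{k-1}}\right)$$
in this residue class.
\end{enumerate}
\end{Corollary}

For large $s$ the optimal constant is therefore $2/\sqrt{s'}$ for squares and $\sqrt{24/s'}$ for cubes.

Following Daemen, we adjoin to \eqref{eq} the linear equation $p_1+\cdots+p_s=m$. In \cite{MS,Wang}, rational approximations to the Taylor coefficients of the phase are combined one at a time, and the last step, from the quadratic coefficient to the linear one, needs $\theta>1/2$. For the pair of equations that step is absent and $\theta>1/3$ is enough. This matches the range in which Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite{MRSTT} control exponential sums over primes in almost all intervals. Their theorem and Vinogradov's mean value theorem \cite{BDG,Woo} are our two deep inputs.

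In much shorter intervals it is not known that primes are usually present. We can nevertheless count the represented integers up to a constant factor, at every length.

\begin{Theorem}\label{T3}
Suppose that $k\ge2$ and $s>K=k(k+1)/2$. Let $M$ be large and $X=(M/s)^{1/k}$. Uniformly for $\log X\le Y\le X$,
$$\#\{M<n\le2M:r(n)\le Y\}\asymp M\min\left(1,\frac{Y^{s-K}}{(\log X)^s}\right)\prod_{j=2}^k\min\left(1,\frac{Y^j}{X}\right).$$
\end{Theorem}

For $Y=X^\theta$ the exponent of $M$ is $1-\frac1k\sum_{j=2}^k\max(0,1-j\theta)$. Wright's threshold is thus the first of the transitions $\theta=1/2,1/3,\dots,1/k$. The proof shows that primes represent a positive proportion of what arbitrary integers represent as soon as $Y\gg(\log X)^{s/(s-K)}$. The number of variables is best possible for $Y\le X^{1/k}$, in the sense that for $s\le K$ the count is then $o(M\prod_{j=2}^k Y^j/X)$.

We do not improve the exponent for \emph{all} $n$. That would give primes in all intervals of the corresponding length. Nor do we reduce the number of variables near $\theta=1/2$, where $O(k)$ should suffice, as it now does in the classical Waring problem \cite{CD}.

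\section{Notations}

Throughout, $k\ge2$, $K=k(k+1)/2$ and $s>K$. We write $X=(M/s)^{1/k}$ and $L=\log X$, and $o(\cdot)$ refers to $M\to\infty$. Implied constants may depend on $k$, $s$, $\va$ and the parameters declared fixed. Let $e(t)=e^{2\pi it}$ and $\T=\R/\Z$, and let $\|t\|$ be the distance from $t$ to $\Z$. Fourier transforms are taken with the kernel $e(\xi\cdot t)$. We put $\vartheta(n)=\log n$ if $n$ is prime and $\vartheta(n)=0$ otherwise.

Let $f(\boldsymbol\alpha)=\sum_{1\le y\le Y}e(\alpha_1y+\cdots+\alpha_ky^k)$. Vinogradov's mean value theorem \cite{BDG}, \cite[Corollary 1.3]{Woo} gives
\begin{equation}\label{vmv}
\int_{\T^k}|f|^t\ll Y^\va(Y^{t/2}+Y^{t-K})\quad(t>0),\qquad \int_{\T^k}|f|^{2s}\ll Y^{2s-K}.
\end{equation}
The even moments are unchanged if $y$ runs over any other progression with the same number of terms.

If $g\in\Z[z]$ has degree at most $k$ and the greatest common divisor of its non-constant coefficients is coprime to $q$, then by \cite[Chapter I]{Hua}
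\begin{equation}\label{hua}
\sum_{z\bmod q}e(g(z)/q)\ll q^{1-1/k+\va},\qquad \sum_{\substack{z\bmod q\\(z,q)=1}}e(g(z)/q)\ll q^{1-1/k+\va}.
\end{equation}
We also use the bound \cite[Theorem 7.3]{Va}
\begin{equation}\label{V}
V(\boldsymbol\zeta):=\int_{-1}^1e(\zeta_1t^2+\zeta_2t)\,dt\ll(1+|\zeta_1|+|\zeta_2|)^{-1/2}.
\end{equation}

Finally, let $a\asymp X$ be an integer and $1\le Y\le X$. Consider the integer vectors $\mathbf h$ with $h_j\ll Y^j$ on which
$$\ell_a(\mathbf h)=\sum_{j=1}^k\binom kja^{k-j}h_j$$
takes a given value. The terms after the $j$-th total $O(X^{k-j-1}Y^{j+1})$. Hence, once $h_1,\dots,h_{j-1}$ are chosen,
\begin{equation}\label{fibre}
h_j\text{ has }O(1+Y^{j+1}/X)\text{ values if }j<k,\text{ and at most one if }j=k.
\end{equation}

\section{Proof of Theorem \ref{T1}}

We start with the congruences. Let $\cL_p\subset\Z_p^2$ be the image of $(\Z_p^\times)^s$ under $\mathbf z\mapsto(\sum z_i,\sum z_i^k)$. It is compact, and a pair is admissible exactly when it lies in every $\cL_p$. Call $\mathbf z$ \emph{regular} if the $z_i^{k-1}$ are not all equal. At a regular point the map is a submersion.

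\begin{Lemma}\label{local}
There is $p_0=p_0(k)$ such that $\cL_p=\Z_p^2$ for $p\ge p_0$. There is also $g=g(k,s)$ such that, for each admissible $n$, the pair $(m,n)$ is admissible for all $m$ in some residue class modulo $g$.
\end{Lemma}

\begin{proof}
Let $p$ be large. By Hensel's lemma it suffices to solve \eqref{cong} modulo $p$ with non-zero $z_i$ whose $(k-1)$-th powers are not all congruent. This last condition fails for only $O(p)$ tuples. With five variables, Weil's bound gives $p^3+O(p^{5/2})$ solutions in non-zero residues. This covers every $s\ge5$, on setting the other variables equal to $1$. There remains $(k,s)=(2,4)$. Eliminating a variable and completing the square, we must represent a given residue by a non-degenerate ternary quadratic form. There are $p^2+O(p)$ solutions, and $O(p)$ of them have some $z_i=0$.

Now let $p<p_0$, and suppose that $n=\sum z_i^k$ with $z_i\in\Z_p^\times$. Varying $z_1$ slightly and solving for $z_2$, we can arrange that $z_1^{k-1}\ne z_3^{k-1}$. Thus $(m,n)+p^t\Z_p^2\subset\cL_p$ for some $m$ and $t$. The set of these $n\in\Z_p$ is compact, so $t$ may be taken independent of $n$. The Chinese remainder theorem finishes the proof.
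\end{proof}

Thus $sx-m(n)<g$. We record a consequence of \eqref{rho}. If $M<n\le2M$, $m\le sx$ and $\rho(m,n)\le Y\le X^{2/3}$, then $sx-m\ll Y^2/X$. Since $n=s^{1-k}(sx)^k$,
\begin{equation}\label{region}
m\asymp X\quad\text{and}\quad 0\le n-s^{1-k}m^k\ll X^{k-2}Y^2.
\end{equation}
For $Y\ge1$ there are therefore $O(X^{k-1}Y^2)$ such pairs. The following proposition is proved in Section \ref{pair}.

\begin{Proposition}\label{main}
Fix $\va_0,\delta\in(0,1/10)$, and let $Y$ be an integer with $X^{1/3+\va_0}\le Y\le X^{2/3}$. For all but $o(X^{k-1}Y^2)$ of the admissible pairs with
$$M<n\le2M,\qquad m\le sx,\qquad \delta Y\le\rho(m,n)\le(1-\delta)Y,$$
there are primes with $\sum p_i=m$, $\sum p_i^k=n$ and $|p_i-x|\le(1+\delta)Y$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
For part (1) we may suppose that $r=r(n)\le\rho(n)\ll x^{1/2}$. Take a solution $p_i=x+t_i$ with $|t_i|\le r$, and put $m=\sum p_i$. The $p_i$ exceed $p_0$, so $(m,n)$ is admissible by Lemma \ref{local}. Expanding $\sum(x+t_i)^k=sx^k$ gives
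\begin{equation}\label{taylor}
sx-m=-\sum t_i=\frac{k-1}{2x}\bigl(1+O(r/x)\bigr)\sum t_i^2.
\end{equation}
Hence $m\le m(n)$, and $w=\sum t_i\ll r^2/x$.

We claim that $\sum t_i^2\le s'r^2+w^2$. This is trivial if $s$ is even or $r=0$. Otherwise, the maximum of $\sum t_i^2$ on the slice $\sum t_i=w$ of $[-r,r]^s$ is attained at a vertex, where $s-1$ coordinates are $\pm r$. Their sum is a multiple of $2r$ and $|w|<r$, so the remaining coordinate is $w$. This proves the claim. Now \eqref{taylor} gives $\rho(n)^2\le\rho(m,n)^2\le(1+o(1))r^2$.

For part (2), let $\kappa>0$ be small. By \eqref{region}, only $O(\kappa^2X^{k-1+2\theta})$ values of $n$ have $\rho(n)\le\kappa X^\theta$. The range $[\kappa X^\theta,2CX^\theta]$ is covered by boundedly many intervals $[(1-2\delta)Y,(1-\delta)Y]$ with integers $Y\asymp X^\theta$. Proposition \ref{main} gives
$$r(n)\le\frac{1+\delta}{1-2\delta}\rho(n)$$
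for all but $o(X^{k-1+2\theta})$ of the $n$ with $\rho(n)$ in that range. As $\kappa$ and $\delta$ are arbitrary, part (2) follows. For the last assertion take $\theta=1/2$ and $C$ large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
By Lemma \ref{local}, a large $n$ with $r(n)\ll x^{1/2}$ is admissible. So part (1) follows from Theorem \ref{T1} and \eqref{region}.

For part (2), let $\Gamma_p=\{(z-1,z^k-1):z\in\Z_p^\times\}$. Then $0\in\Gamma_p$, and $\cL_p$ is the translate by $(s,s)$ of the $s$-fold sumset $s\Gamma_p$. The set $2\Gamma_p$ has an interior point, so it contains a coset of some $p^t\Z_p^2$. Modulo $p^t$ the sumsets of $\Gamma_p$ increase to a subgroup. Hence, for large $s$, the set $s\Gamma_p$ is the open subgroup generated by $\Gamma_p$. By Lemma \ref{local}, one lower bound for $s$ serves for all $p$.

By duality, $(m,n)$ is then admissible exactly when $\xi(m-s)+\zeta(n-s)=0$ for all $\xi,\zeta\in\mathbb Q/\Z$ such that
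$$\xi(z-1)+\zeta(z^k-1)=0\qquad\text{for all }z\in\textstyle\prod_p\Z_p^\times.$$
If $k$ is even, taking $z=-1$ gives $2\xi=0$. Then $\xi(z-1)=0$, and the condition becomes $R_k\zeta=0$. If $k$ is odd, taking $z=-1$ gives $2(\xi+\zeta)=0$. The condition becomes $\zeta(z^k-z)=0$, that is, $R_{k-1}\zeta=0$. Since $R_j=2$ for odd $j$, in both cases admissibility is equivalent to
$$n\equiv s\pmod{R_k},\qquad m\equiv n\pmod{R_{k-1}}.$$
Thus $sx-m(n)=R_{k-1}\{(sx-n)/R_{k-1}\}$, and Theorem \ref{T1} gives the formula for $r(n)$. The density follows because any non-zero multiple of $n^{1/k}$ is uniformly distributed modulo $1$ along every arithmetic progression.
\end{proof}

\section{An almost all result for a pair of equations}\label{pair}

Let $Y$ be as in Proposition \ref{main}, and let $a\in[X/2,2X]$ be an integer. Put
$$\psi(y)=(a+y)^k-a^k-ka^{k-1}y,\qquad N=\binom k2a^{k-2}Y^2,$$
so that $\psi(y)=N(y/Y)^2+O(NY/X)$ for $|y|\le Y$. We change coordinates by
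\begin{equation}\label{uv}
m=sa+v,\qquad n=sa^k+ka^{k-1}v+u.
\end{equation}
With $p_i=a+y_i$, our equations become $\sum\psi(y_i)=u$ and $\sum y_i=v$. Let $\cR(u,v)$ count their solutions with $|y_i|\le Y$, weighted by $\prod\vartheta(a+y_i)$. For a weight $w$, write
$$S_w(\alpha,\beta)=\sum_{|y|\le Y}w(y)e(\alpha\psi(y)+\beta y).$$
Let $G$ be this sum with $w(y)=\vartheta(a+y)$, so that $\widehat\cR=G^s$. The phase has coefficients $\alpha_1=\beta$ and $\alpha_j=\binom kja^{k-j}\alpha$ for $2\le j\le k$.

The major arcs $\M(Q)\subset\T^2$ consist of the points $(b/q+\xi_1,c/q+\xi_2)$ with
$$q\le Q,\qquad(b,c,q)=1,\qquad|\xi_1|\le Q/N,\qquad|\xi_2|\le Q/Y.$$
The individual arcs are disjoint when $Q^3<Y/2$. On them we write $\boldsymbol\zeta=(N\xi_1,Y\xi_2)$.

\begin{Lemma}\label{descent}
Suppose that $1\le q\le Q\le X^{\va_0}$ and $\|q\alpha_j\|\le QY^{-j}$ for $1\le j\le k$. Then $(\alpha,\beta)\in\M(k!k^2Q)$.
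\end{Lemma}

\begin{proof}
We argue as in \cite[Lemma 5]{Wang}, but stop at $j=2$. With $q'=k!q$ we have $\|q'a^{k-j}\alpha\|\le k!QY^{-j}$ for $2\le j\le k$. We claim that $\|q'\alpha\|\le k!Qa^{j-k}Y^{-j}$ for the same $j$. This holds for $j=k$. If it holds for some $j\ge3$, then
$$a^{k-j+1}\|q'\alpha\|\le k!QaY^{-3}<1/2.$$
The left side therefore equals $\|q'a^{k-j+1}\alpha\|$, and the claim follows for $j-1$. The case $j=2$ and the bound $\|q'\beta\|\le k!Q/Y$ give the lemma.
\end{proof}

\begin{Lemma}[Primes in almost all intervals]\label{primes}
For each $A\ge1$ there is $B\ge1$ such that, with $Q=L^B$, the following hold for all but $o(X)$ integers $a\in[X/2,2X]$.
\begin{enumerate}
\item We have $|G|\le YL^{-A}$ outside $\M(Q)$.
\item For all $q\le Q$, all $z$ coprime to $q$ and all intervals $I\subset[a-Y,a+Y]$,
$$\sum_{\substack{l\in I\\ l\equiv z\,(\mathrm{mod}\,q)}}\vartheta(l)=\frac{|I|}{\phi(q)}+O(YQ^{-20}).$$
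\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Pi$ be the product of the primes below $\exp(L^{1/10})$, and let $\Lambda^\sharp(l)=\frac{\Pi}{\phi(\Pi)}1_{(l,\Pi)=1}$. For polynomial phases, \cite[Theorem 1.1(ii)]{MRSTT} states the following. If $X^{1/3+\va}\le H\le X^{1-\va}$ and $A'>0$, then for all $t\in[X,2X]$ outside a set of measure $O(XL^{-A'})$,
$$\Bigl|\sum_{l\in\mathcal P}(\Lambda-\Lambda^\sharp)(l)e(g(l))\Bigr|\le HL^{-A'}$$
for every progression $\mathcal P\subset(t,t+H]$ and every real polynomial $g$ of degree at most $k$. We apply this in dyadic ranges with $H=2Y+1$. Proper prime powers contribute $O((1+YX^{-1/2})L^2)$, which is negligible. The case $g=0$ and the fundamental lemma of the sieve give part (2), for any fixed $B$.

By \cite[Corollary 1.2(ii)]{MRSTT}, outside a similar exceptional set, the inequality $|G|>YL^{-A}$ implies that there is $q\le L^{O_A(1)}$ with $\|q\alpha_j\|\le L^{O_A(1)}Y^{-j}$ for $1\le j\le k$. (Moving the centre of the expansion by an integer of size $O(Y)$ affects only the constants.) Lemma \ref{descent} now gives part (1).
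\end{proof}

The next estimate is proved in the appendix.

\begin{Lemma}[Large values]\label{large}
If $|w|\le1$ and $0<\eta\le1/2$, then
$$\operatorname{meas}\{(\alpha,\beta)\in\T^2:|S_w(\alpha,\beta)|\ge\eta Y\}\ll\frac{L\,\eta^{-2K-3/2}}{NY}.$$
\end{Lemma}

We now build a model for $\cR$. Let $\sigma_q(m,n)$ be $q^2\phi(q)^{-s}$ times the number of solutions of \eqref{cong} in reduced residues. For a rational point $\boldsymbol\lambda=(b/q,c/q)\in\T^2$, put
$$T(\boldsymbol\lambda)=\frac1{\phi(q)}\sum_{\substack{y\bmod q\\(a+y,q)=1}}e\Bigl(\frac{b\psi(y)+cy}q\Bigr),$$
which does not depend on the choice of $q$. By orthogonality,
\begin{equation}\label{sigma}
\sigma_q(m,n)=\sum_{q\boldsymbol\lambda=0}T(\boldsymbol\lambda)^se(-\boldsymbol\lambda\cdot(u,v)).
\end{equation}
Since $2s/k\ge4$, it follows from \eqref{hua} that
\begin{equation}\label{tail}
\sum_{\boldsymbol\lambda\text{ of order }q}|T(\boldsymbol\lambda)|^{2s}\ll q^{-3/2}.
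\end{equation}

An admissible pair need not have a regular local solution, so we have no pointwise lower bound for $\sigma_q$. The following substitute suffices.

\begin{Lemma}\label{small}
For every $\eta>0$ there is $c(\eta)>0$ such that, for every $q$, at most $\eta q^2$ classes $(m,n)$ modulo $q$ satisfy $0<\sigma_q(m,n)<c(\eta)$.
\end{Lemma}

\begin{proof}
Let $q'$ be the part of $q$ composed of primes exceeding $P$. By \eqref{sigma} and \eqref{tail}, the mean square of $\sigma_{q'}-1$ is $O(P^{-1/2})$. Fix $P$ so large that $\sigma_{q'}\ge1/2$ outside a proportion $\eta/2$ of the classes. As $\sigma_q$ is multiplicative in $q$, it remains to prove the lemma for the powers $p^t$ of a fixed prime, with $\eta'=\eta/(2P)$ in place of $\eta$.

Let $\mu$ be the image on $\cL_p$ of the Haar probability measure on $(\Z_p^\times)^s$. Then $\sigma_{p^t}$ is the ratio of $\mu$ to Haar measure on a class modulo $p^t$. The non-regular points map into finitely many curves $\{(cz,cz^k):z\in\Z_p\}$, which have measure zero. The image of a regular point has a neighbourhood on which $\mu$ dominates a positive multiple of Haar measure. Hence there is a compact open set $U\subset\cL_p$ with $\operatorname{meas}(\cL_p\setminus U)<\eta'/2$ on which $\mu$ dominates such a multiple.

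Since $\cL_p$ is compact, for all large $t$ the set $\cL_p+p^t\Z_p^2$ exceeds $\cL_p$ by measure less than $\eta'/2$. This set is the support of $\sigma_{p^t}$, and $U$ is a union of classes modulo $p^t$. This deals with large $t$. For the finitely many remaining $t$, the positive values of $\sigma_{p^t}$ are bounded below.
\end{proof}

Let $\nu$ be the image of Lebesgue measure on $[-1,1]^s$ under $\mathbf t\mapsto(\sum t_i^2,\sum t_i)$, so that $\widehat\nu=V^s$. Fix a non-negative Schwartz function $\Phi$ on $\R^2$ of integral $1$, with $\widehat\Phi$ supported in $[-1,1]^2$. For a positive integer $Z$, let $\mathfrak J_Z$ be the convolution of $\nu$ with $Z^2\Phi(Z\,\cdot)$. Our model is
$$\cR_Z(u,v)=\frac{Y^s}{NY}\,\sigma_{Z!}(m,n)\,\mathfrak J_Z\Bigl(\frac uN,\frac vY\Bigr).$$

\begin{Lemma}[Mean square estimate]\label{var}
There is a function $\omega(Z)$, tending to $0$ as $Z\to\infty$, such that for fixed $Z$ and all but $o(X)$ integers $a\in[X/2,2X]$,
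$$\sum_{u,v}|\cR(u,v)-\cR_Z(u,v)|^2\le(\omega(Z)+o(1))\frac{Y^{2s}}{NY}.$$
\end{Lemma}

\begin{proof}
Apply Lemma \ref{primes} with $A=4s+4$, and take a non-exceptional $a$. Use Lemma \ref{large} with $w(y)=\vartheta(a+y)/(2L)$, and sum over dyadic $\eta\le L^{-A}$. Since $2s\ge2K+2$, this gives
\begin{equation}\label{minor}
\int_{\T^2\setminus\M(Q)}|G|^{2s}\ll L^{2s+1-A/2}\frac{Y^{2s}}{NY}=\frac{Y^{2s}}{LNY}.
\end{equation}

On the major arc centred at $\boldsymbol\lambda$, split the sum $G$ into residue classes and apply Lemma \ref{primes}(2) with partial summation. Replacing $\psi(y)$ by $N(y/Y)^2$ in the resulting integral costs $O(QY^2/X)$. We obtain
\begin{equation}\label{major}
G=YT(\boldsymbol\lambda)V(\boldsymbol\zeta)+O(YQ^{-18}).
\end{equation}
The measure of $\M(Q)$ is $O(Q^5/(NY))$, so the error term is negligible in mean square.

By \eqref{sigma} and Poisson summation, $\widehat{\cR_Z}$ equals
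$$Y^sT(\boldsymbol\lambda)^sV(\boldsymbol\zeta)^s\widehat\Phi(\boldsymbol\zeta/Z)$$
on the arcs with $Z!\boldsymbol\lambda=0$, and vanishes elsewhere. Parseval's identity, with \eqref{V}, \eqref{tail}, \eqref{minor} and \eqref{major}, now gives the stated inequality with
$$\omega(Z)\ll\sum_{q>Z}q^{-3/2}+\int_{\R^2}|V(\boldsymbol\zeta)|^{2s}\,|1-\widehat\Phi(\boldsymbol\zeta/Z)|^2\,d\boldsymbol\zeta.$$
This tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
For $\delta\le t\le1-\delta$, consider the point $(t,-t,\dots,t,-t)$, with a final coordinate $0$ if $s$ is odd. It lies in the interior of $[-1,1]^s$. The map defining $\nu$ is a submersion there and takes the value $(s't^2,0)$. By compactness, $\nu$ dominates a positive multiple of Lebesgue measure near the segment
$$\Sigma=\{(s't^2,0):\delta\le t\le1-\delta\}.$$
Hence there are $\kappa,c_1>0$, depending only on $s$ and $\delta$, such that $\mathfrak J_Z\ge c_1$ within distance $\kappa$ of $\Sigma$ for all large $Z$.

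Let $\mathcal E$ be the set of pairs for which the proposition fails. Fix $\eta>0$ and a large $Z$, and let $\mathcal E'$ consist of the pairs in $\mathcal E$ with $\sigma_{Z!}(m,n)\ge c(\eta)$. Admissible pairs have $\sigma_{Z!}>0$. So Lemma \ref{small} and \eqref{region} give, for large $X$,
\begin{equation}\label{E1}
|\mathcal E\setminus\mathcal E'|\ll\eta X^{k-1}Y^2.
\end{equation}

Let $(m,n)\in\mathcal E'$, and let $a$ be any integer with $|a-x|\le\delta_1Y$, where $0<\delta_1<\delta$. From \eqref{uv} and $n=sx^k$ we have
$$u=ka^{k-1}(sx-m)+O(X^{k-2}(x-a)^2),\qquad v=s(x-a)-(sx-m).$$
Therefore
$$\frac uN=s'\frac{\rho(m,n)^2}{Y^2}+O(\delta_1^2)+o(1),\qquad\frac vY=O(\delta_1)+o(1).$$
Fix $\delta_1$, in terms of $k$, $s$ and $\delta$, so that this point is within $\kappa$ of $\Sigma$. Then $\cR_Z(u,v)\ge c_1c(\eta)Y^s/(NY)$. On the other hand $\cR(u,v)=0$, since every point of $[a-Y,a+Y]$ is within $(1+\delta)Y$ of $x$.

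By Lemma \ref{var}, all but $o(X)$ values of $a$ arise in this way from $\ll(c(\eta)^{-2}\omega(Z)+o(1))NY$ pairs. Each remaining $a$ arises from $O(NY)$ pairs, because $u\ll N$ and $v\ll Y$. Each pair in $\mathcal E'$ gives $\gg Y$ values of $a$. It follows that
$$|\mathcal E'|\ll\bigl(c(\eta)^{-2}\omega(Z)+o(1)\bigr)X^{k-1}Y^2.$$
Combine this with \eqref{E1}, and let $X\to\infty$, then $Z\to\infty$, then $\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

For integers $a$ and $Y$, let $\pi_a$ be the number of primes in $(a,a+Y]$. Let $J_a$ be the number of solutions of
\begin{equation}\label{sys}
y_1^j+\cdots+y_s^j=y_{s+1}^j+\cdots+y_{2s}^j\qquad(1\le j\le k)
\end{equation}
with $1\le y_i\le Y$ and every $a+y_i$ prime. The system does not involve $a$. We can therefore sieve in $a$, which gains a factor $\log X$ for each prime however small $Y$ is.

\begin{Lemma}\label{mean}
Suppose that $L/2\le Y\le X$, and put $P=Y/L$. For every fixed positive integer $t$,
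$$\sum_{1\le a\le2X}\pi_a^t\ll XP^t,\qquad\sum_{1\le a\le2X}J_a\ll X(P^s+P^{2s}Y^{-K}).$$
\end{Lemma}

\begin{proof}
Let $y_1,\dots,y_l\in[1,Y]$ be distinct and $\Delta=\prod_{i<j}|y_i-y_j|$. The upper bound sieve \cite[Theorem 2.3]{HR} shows that the $a+y_i$ are all prime for $\ll(\Delta/\phi(\Delta))^lXL^{-l}$ values of $a\le2X$. For any fixed $C$ we have $(h/\phi(h))^C\ll\sum_{d\mid h}d^{-1+\va}$. So the number of these $a$ is
\begin{equation}\label{sieve}
\ll\frac X{L^l}W(\mathbf y),\qquad W(\mathbf y)=1+\sum_{i<j}\ \sum_{d\mid y_i-y_j}d^{-1+\va}.
\end{equation}
Here $W(\mathbf y)\ll Y^\va$, and the sum of $W(\mathbf y)$ over all $\mathbf y$ with distinct entries is $O(Y^l)$. As $P\gg1$, summing over $l\le t$ gives the first bound.

For the second, consider first the solutions of \eqref{sys} with $2s$ distinct entries. For $d\le Y$, let $f_z$ be the part of $f$ with $y\equiv z\pmod d$. By H\"older's inequality and \eqref{vmv}, the number of solutions with $d\mid y_i-y_j$ is at most
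$$\sum_{z\bmod d}\int_{\T^k}|f_z|^2|f|^{2s-2}\ll d\,(Y/d)^{(2s-K)/s}\,Y^{(2s-K)(1-1/s)}=d^{-1+K/s}Y^{2s-K}.$$
Since $s>K$, the series $\sum d^{-2+K/s+\va}$ converges. By \eqref{sieve}, these solutions contribute $O(XP^{2s}Y^{-K})$.

Classify the other solutions by the partition of $\{1,\dots,2s\}$ into blocks of equal entries. Suppose that $l_0$ blocks have equally many indices on the two sides of \eqref{sys}, and that there are $l_1$ other blocks. Then $2l_0+l_1\le2s$ and $l_0+l_1\le2s-1$. If $l_1=0$, the contribution is $\ll XP^{l_0}\ll XP^s$.

If $l_1\ge1$, then for certain non-zero integers $c_i$ the number of solutions is at most
$$Y^{l_0}\int_{\T^k}\prod_{i\le l_1}|f(c_i\boldsymbol\alpha)|\le Y^{l_0}\int_{\T^k}|f|^{l_1}\ll Y^{l_0+\va}(Y^{l_1/2}+Y^{l_1-K}).$$
By \eqref{sieve}, their contribution is
$$\ll XY^{2\va}\bigl(P^sL^{-1/2}+P^{2s-1}Y^{-K}\bigr).$$
Take $\va$ small. If $Y\le L^{2s}$ then $Y^{2\va}\le L^{1/2}$, and otherwise $P^s\ge Y^{K+1/2}$. In either case the first term is acceptable. The second term is at most $XP^{2s}Y^{-K}$ if $P\ge Y^{2\va}$, and at most $XP^sY^{2s\va-K}$ otherwise.
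\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $\mathcal N$ for the number to be estimated, and
$$D=\prod_{j=2}^k\max(1,Y^j/X).$$
Since $M\asymp X^k$, the assertion is that
\begin{equation}\label{goal}
\mathcal N\asymp\frac X{YD}\min(Y^K,P^s),\qquad P=Y/L.
\end{equation}

\emph{The upper bound.} Suppose that $r(n)\le Y$. Choose $a\asymp X$ within $Y$ of $x$, from a fixed set of $O(X/Y)$ integers. Then $n=sa^k+\ell_a(\mathbf h)$, where $h_j=\sum_i(p_i-a)^j\ll Y^j$. Let $l\le k$ be the largest integer with $Y^l\le X$. Once $h_1,\dots,h_{l-1}$ are given, $n$ lies in an interval of length $O(X^{k-l}Y^l)$. Hence
$$\mathcal N\ll\frac XY\,Y^{1+\cdots+l}X^{k-l}=\frac{XY^K}{YD}.$$
This did not use primality, and it suffices when $P^s\ge Y^K$.

If $P^s<Y^K$, then $Y\le L^s$ and $D=1$. Each tuple of primes in question lies in $\gg Y$ intervals $(a,a+\lceil4Y\rceil]$. The first bound of Lemma \ref{mean} then gives $\mathcal N\ll XP^s/Y$. This last argument applies to every $s$ whenever $L\le Y\le X^{1/2}$, which justifies the remark about $s\le K$ in the introduction.

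\emph{The lower bound.} Fix $c>0$ with $(1+2c)^k\le2$. After decreasing $Y$ by a bounded factor, we may assume that it is an integer with $L/2\le Y\le cX/2$. Let $a$ run over the integers in $[X,(1+c)X]$. The prime number theorem gives $\sum_a\pi_a\gg XP$, and so $\sum_a\pi_a^s\gg XP^s$ by H\"older's inequality.

Let $H_a$ be the number of distinct vectors $\mathbf h=(\sum_i(p_i-a)^j)_{j\le k}$ with all $p_i\in(a,a+Y]$. The Cauchy--Schwarz inequality gives $\pi_a^s\le(H_aJ_a)^{1/2}$. A second application, together with Lemma \ref{mean}, yields
$$\sum_aH_a\ge\frac{(\sum_a\pi_a^s)^2}{\sum_aJ_a}\gg X\min(Y^K,P^s).$$

Each pair $(a,\mathbf h)$ counted here gives an integer $n=\sum p_i^k=sa^k+\ell_a(\mathbf h)$ in $(M,2M]$. As $x$ lies between the least and the greatest $p_i$, we have $r(n)\le Y$ and $a<x\le a+Y$. A given $n$ thus arises from $O(Y)$ values of $a$, and for each of them from $O(D)$ vectors $\mathbf h$, by \eqref{fibre}. This proves \eqref{goal}.
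\end{proof}

\appendix
\section{Proof of Lemma \ref{large}}

Let $E$ be the set in the lemma, and write $|E|$ for its measure. If $k=2$, then $\psi(y)=y^2$, $N=Y^2$ and $\int|S_w|^6\le\int|S_1|^6\ll Y^3L$ by \cite{BB}. This proves the lemma, so assume that $k\ge3$.

The moment $\int|S_w|^{2K}$ is at most the number of $\mathbf y\in[-Y,Y]^{2K}$ for which the quantities $h_j=\sum_{i\le K}(y_i^j-y_{K+i}^j)$ satisfy $h_1=\ell_a(\mathbf h)=0$. By \eqref{fibre} and $Y^3\ge X$, the number of possible $\mathbf h$ is
$$\ll\prod_{j=3}^k\frac{Y^j}X\asymp\frac{Y^K}{NY}.$$
By \eqref{vmv}, each $\mathbf h$ arises from $O(Y^{K+\va})$ vectors $\mathbf y$. Therefore $|E|\ll\eta^{-2K}Y^\va/(NY)$. This is enough when $\eta\le X^{-c_0}$, for any fixed $c_0>0$.

Now let $\eta>X^{-c_0}$, where $c_0$ is sufficiently small in terms of $k$ and $\va_0$. We follow the method of Bourgain \cite{Bou}. Choose a unimodular function $\chi$ with $\chi S_w=|S_w|$. By the Cauchy--Schwarz inequality in $y$,
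\begin{equation}\label{TT}
(\eta Y|E|)^2\le\Bigl(\int_E\chi S_w\Bigr)^2\le3Y\int_E\int_E|S_1(\mathbf z-\mathbf z')|\,d\mathbf z\,d\mathbf z'.
\end{equation}

Weyl's inequality, in the form \cite[Proposition 4.3]{GT}, shows that if $|S_1|>\eta^2Y/10$ then there is $q\le\eta^{-O(1)}$ with $\|q\alpha_j\|\le\eta^{-O(1)}Y^{-j}$ for all $j$. By Lemma \ref{descent}, such points lie in $\M(Q)$ for some $Q=\eta^{-O(1)}$. On $\M(Q)$, splitting into residue classes gives
$$S_1=\frac Yq\,V(\boldsymbol\zeta)\sum_{y\bmod q}e\Bigl(\frac{b\psi(y)+cy}q\Bigr)+O(Q^2+QY^2/X),$$
and the error term is $o(\eta^2Y)$. Let $\Psi=q^{-1/k+\va}(1+|\zeta_1|+|\zeta_2|)^{-1/2}$ on $\M(Q)$, and $\Psi=0$ elsewhere. By \eqref{hua} and \eqref{V}, we have $|S_1|\le\eta^2Y/10+O(Y\Psi)$ everywhere. Insert this into \eqref{TT}, and apply H\"older's inequality with exponent $t=2k+1/2$. This gives
\begin{equation}\label{hold}
\eta^{2t}|E|^2\ll\int_E\int_E\Psi(\mathbf z-\mathbf z')^t\,d\mathbf z\,d\mathbf z'.
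\end{equation}

Put $F_0(\xi_1,\xi_2)=(1+N\|\xi_1\|)^{-3/2}(1+Y\|\xi_2\|)^{-3/2}$. Let $F$ be its convolution with the product of the Fej\'er kernels of orders $N$ and $Y$. Then $F_0\ll F$. The Fourier coefficients of $F$ are $O(1/(NY))$, and they vanish outside the box $\mathcal B=[-N,N]\times[-Y,Y]$. Since $t/k>2$ and $t/2>3$,
$$\Psi(\mathbf z)^t\ll\sum_{q\le Q}q^{-2}\sum_{b,c\bmod q}F\bigl(\mathbf z-(b/q,c/q)\bigr).$$
Expanding in Fourier series, we deduce from \eqref{hold} that
$$\eta^{2t}|E|^2\ll\frac1{NY}\sum_{(u,v)\in\mathcal B}|\widehat{1_E}(u,v)|^2\,d(u,v),$$
where $d(u,v)$ counts the $q\le Q$ dividing both $u$ and $v$.

Let $U=C_1Q\eta^{-2t}$ with $C_1$ a large constant, so that $U\le Y$. If $1\le\gcd(u,v)\le U$, then $d(u,v)\ll U^\va$, and we use Parseval's identity. The number of other points in $\mathcal B$ is
$$\ll N+\sum_{U<l\le Y}\frac{NY}{l^2}\ll\frac{NY}U,$$
and at these points we use $d\le Q$ and $|\widehat{1_E}|\le|E|$. Hence
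$$\eta^{2t}|E|^2\ll\frac{U^\va|E|}{NY}+\frac QU|E|^2.$$
The last term is absorbed on the left when $C_1$ is large. Taking $\va$ small, we obtain $|E|\ll\eta^{-4k-3/2}/(NY)$. Since $4k\le2K$ for $k\ge3$, the lemma follows. \qed

\end{document}
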